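\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The orbit problem for the numbers game is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two configurations of Mozes's numbers game lie in the same Weyl group orbit when one can be turned into the other by making and retracting moves. Inside the Tits cone, and in the looping case, this can be decided by playing the game. We show that in general it cannot be decided at all: there is a symmetric generalized Cartan matrix with an integer configuration whose orbit is not recursive. In fact, the word problem of any finitely presented group occurs in the numbers game. It follows that Weyl group equivalence in a root lattice, and conjugacy of integral Cartan elements in a Kac--Moody algebra, are undecidable. The orbit problem is also undecidable on a graph without multiple edges, with algebraic integers as amplitudes. Our Cartan matrices for integer amplitudes have at most three negative eigenvalues. For nonsingular Cartan matrices with one negative eigenvalue, we give an algorithm.
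\end{abstract}

\maketitle

\section{Introduction}

\subsection{The numbers game}

Let $I$ be a finite set and $C=(c_{ij})_{i,j\in I}$ a symmetric integer matrix with $c_{ii}=2$ and $c_{ij}\le 0$ for $i\ne j$. We call $C$ a \emph{Cartan matrix}, and draw it as a graph $\Gamma$ with $-c_{ij}$ edges between distinct vertices $i$ and $j$. A \emph{configuration} is a vector $v\in\R^I$, and its entries are its \emph{amplitudes}. To \emph{fire} the vertex $i$ is to apply the map
\begin{equation}
f_i(v)_j=v_j-c_{ij}v_i .
\end{equation}
In the numbers game \cite{Moz}, \cite[\S 4.3]{BB}, a legal move fires a vertex of negative amplitude, and play stops when there is no such vertex.

The $f_i$ are involutions, and they generate the Weyl group $W$ of $C$. Firing a vertex of positive amplitude retracts a legal move. So two configurations $u,v$ are in the same $W$-orbit, written $u\sim v$, exactly when they are joined by a sequence of moves and retractions. The \emph{orbit problem} is to decide whether $u\sim v$.

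Here is what is known about passing from one configuration to another. In (ii), $\delta$ is the primitive positive vector in the kernel of $C$.

\begin{thm}\label{known}
Let $u,v\in\Z^I$.
\begin{enumerate}
\item[(i)] \cite{Moz,Er92} If the game started at $u$ terminates, then it ends at the only configuration in $Wu$ with nonnegative amplitudes.
\item[(ii)] \cite{GSS} If $\Gamma$ is an extended Dynkin graph and $u\cdot\delta=0$ \emph{(}the looping case\emph{)}, then every element of $Wu$ can be reached from $u$ in $O(|I|^3)$ legal moves.
\item[(iii)] \cite{Er94} It is decidable whether $v$ can be reached from $u$ by legal moves alone.
\end{enumerate}
\end{thm}

The configurations in (i) are those of the \emph{Tits cone}. Parts (i) and (ii) solve the orbit problem for Dynkin and extended Dynkin graphs, after a change of sign when $u\cdot\delta<0$. On every other connected graph there are configurations $u$ such that neither $u$ nor $-u$ lies in the Tits cone. They are the subject of this paper.

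\subsection{Motivation and results}

Gashi, Schedler and Speyer \cite{GSS} showed how to travel between two configurations of a looping orbit, and how long the trip takes. One would like the same information for an arbitrary graph: a normal form for each orbit, a strategy for reaching it, and a bound on the number of moves. We show that there is no computable normal form and no computable bound.

\begin{thm}\label{main}
Let $K$ be a finitely presented group, and write it as a quotient of a finitely generated free group $F$. There are a connected graph $\Gamma$, whose Cartan matrix has at most three negative eigenvalues, and a computable map $F\to\Z^I$, $g\mapsto v^g$, such that
\[
v^g\sim v^{g'}\quad\Longleftrightarrow\quad g=g'\text{ in }K.
\]
\end{thm}

\begin{cor}\label{universal}
There is a single graph $\Gamma$ with the following properties.
\begin{enumerate}
\item[(i)] For some $u\in\Z^I$, no algorithm decides whether a given $v\in\Z^I$ lies in $Wu$.
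\item[(ii)] The number of firings needed to go from this $u$ to $v\in Wu$ is not bounded by any computable function of $\max_i|v_i|$.
\item[(iii)] For every recursively enumerable equivalence relation $E$ on $\N$, there is a computable sequence $u^0,u^1,\ldots\in\Z^I$ such that $u^p\sim u^q$ if and only if $p\mathrel{E}q$.
\item[(iv)] There are two distinct orbits in $\Z^I$ on which every computable $W$-invariant function $\Z^I\to\N$ takes the same value.
\end{enumerate}
\end{cor}

These are proved in \S\ref{mainsec}. In \S\ref{liftsec} we deduce two further results. The first concerns the root lattice $Q$, and so also the weight lattice, which contains it. Part (iii) should be compared with Krammer's theorem that the conjugacy problem in $W$ itself is always solvable \cite{Kra}.

\begin{thm}\label{rootthm}
There is a Cartan matrix $C$ such that:
\begin{enumerate}
\item[(i)] the $W$-orbit of some element of $Q$ is not recursive;
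\item[(ii)] in the Kac--Moody algebra of $C$, it is undecidable whether two integer combinations of simple coroots are conjugate under the Kac--Moody group;
\item[(iii)] the group $W\ltimes Q$ has unsolvable conjugacy problem.
\end{enumerate}
\end{thm}

The second concerns the game as Mozes first played it, with real amplitudes on a graph without multiple edges.

\begin{thm}\label{simplethm}
There are a connected graph without multiple edges, a real algebraic integer $\theta$, and a configuration with amplitudes in $\Z[\theta]$ whose orbit is not recursive.
\end{thm}

Finally, in \S\ref{lorsec} we prove a positive result, which covers the graphs $E_n$ for $n\ge10$ and all symmetric Cartan matrices of hyperbolic type. Its proof uses only classical reduction theory, and the statement may be familiar to experts.

\begin{thm}\label{lorthm}
If $C$ is nonsingular and has exactly one negative eigenvalue, then the orbit problem in $\Z^I$ is decidable.
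\end{thm}

The source of undecidability in Theorem \ref{main} is Mihailova's fiber product \cite{Mih}. Bogopolski, Martino and Ventura \cite{BMV} used it to construct finitely generated subgroups of $GL_n(\Z)$, $n\ge4$, with undecidable orbit problem; see also \cite{SV,BK}. In those constructions the generators can be chosen for the purpose. Here we must use a full Weyl group in its reflection representation, with every simple reflection available at every step.

Our method is a variant of folding. The vertices are grouped in triples. Folding would use the configurations that are constant on each triple, and we use instead those with sum zero on each triple. On a four-dimensional space of such configurations, firing a whole triple multiplies a $2\times2$ matrix on the left and on the right. We then show, by a ping-pong argument, that a player who fires only part of a triple cannot return to this space without undoing that firing.

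\section{Preliminaries}\label{prelimsec}

\subsection{Weyl groups}
The root lattice $Q=\Z^I$ has the simple roots $\alpha_i$ as a basis and carries the form $(\alpha_i,\alpha_j)=c_{ij}$. The simple reflection $s_i\in W$ acts on configurations by $f_i$ and on $Q$ by $\beta\mapsto\beta-(\beta,\alpha_i)\alpha_i$. The dot product of a configuration with an element of $Q$ is $W$-invariant, and the map $\beta\mapsto C\beta$ from $Q$ to configurations is $W$-equivariant. By a root we mean an element of some $W\alpha_i$. For $x\in Q\otimes\R$, we write $x\ge0$ if its coordinates are nonnegative.

We use the following standard facts; see \cite[Ch.~4]{BB} and \cite[Ch.~3]{Kac}.
\begin{enumerate}
\item[(W1)] An orbit contains at most one configuration with nonnegative amplitudes. The stabilizer of such a configuration is generated by simple reflections.
\item[(W2)] If $\beta$ is a positive root with reflection $s_\beta$, then $l(ws_\beta)>l(w)$ if and only if $w\beta$ is positive.
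\item[(W3)] If $x\in Q\otimes\R$ and $(x,\alpha_i)\le0$ for all $i$, then $wx-x\ge0$ for all $w\in W$.
\end{enumerate}

\subsection{A group of $2\times2$ matrices}
Identify $\R^2$ with $\C$. A real $2\times2$ matrix $X$ then acts by $\xi\mapsto z(X)\xi+y(X)\bar\xi$, where
\[
z(X)=\tfrac12\bigl(X_{11}+X_{22}+(X_{21}-X_{12})\sqrt{-1}\bigr),\qquad
y(X)=\tfrac12\bigl(X_{11}-X_{22}+(X_{21}+X_{12})\sqrt{-1}\bigr).
\]
We have $\det X=|z(X)|^2-|y(X)|^2$, the operator norm of $X$ is $|z(X)|+|y(X)|$, and
\[
z(XY)=z(X)z(Y)+y(X)\overline{y(Y)},\qquad y(XY)=z(X)y(Y)+y(X)\overline{z(Y)}.
\]
The symmetric bilinear form
\[
\langle X,Y\rangle=\det(X+Y)-\det X-\det Y=2\re\bigl(z(X)\overline{z(Y)}-y(X)\overline{y(Y)}\bigr)
\]
has signature $(2,2)$, and is invariant under left and right multiplication by $SL_2(\R)$. For $\lambda\in\C$, let $[\lambda]$ be the matrix of multiplication by $\lambda$.

Let $\omega=e^{2\pi\sqrt{-1}/3}$. The matrices with $z(X)\in\Z[\omega]$ and $y(X)\in7\Z[\omega]$ form a ring $\M$, and $z$ induces a ring homomorphism $\M\to\Z[\omega]/7\Z[\omega]$. Put $\tau=14\sqrt3$ and
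\[
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}=[\sqrt{-1}],\qquad T=\begin{pmatrix}1&\tau\\0&1\end{pmatrix}.
\]
Then $z(T^{\pm1})=1\mp7\sqrt{-3}$ and $y(T^{\pm1})=\pm7\sqrt{-3}$, so $T^{\pm1}\in\M$. Also $S^2=-1$, and
\begin{equation}\label{SXS}
SXS=X-2[z(X)].
\end{equation}
Let $\Lambda$ be the group generated by $S$ and $T$. Let $\Lambda^+$ be the subgroup of words with an even number of letters $S^{\pm1}$. By \eqref{SXS}, $\Lambda^+\subset\M$.

A \emph{half-turn} is a conjugate of $S$ in $\Lambda$. Every half-turn can be written as $PSP^{-1}$ with $P\in\Lambda^+$, since we may replace $P$ by $PS$. We write $S_k=T^kST^{-k}$.

\begin{lemma}\label{thin}
\begin{enumerate}
\item[(i)] The images of the $S_k$, $k\in\Z$, in $\Lambda/\{\pm1\}$ generate a free product of groups of order two, with one factor for each $k$.
\item[(ii)] For every $Y\in\Lambda$, the argument of $z(Y)$ is within $6^\circ$ of a multiple of $90^\circ$.
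\end{enumerate}
\end{lemma}

\begin{proof}
Up to sign, and multiplication by $S$ on either side, every element of $\Lambda$ has the form
\[
Y=(T^{k_1}S)\cdots(T^{k_l}S),\qquad l\ge0,\quad k_1,\ldots,k_l\ne0.
\]
Suppose $l\ge1$. The matrix $T^kS$ sends $(p,q)$ to $(k\tau p-q,p)$, and its transpose sends $(p,q)$ to $(k\tau p+q,-p)$. As $\tau>24$, for $k\neq0$ both take a vector with $|p|\ge|q|$ to a vector $(p',q')$ with $|p'|\ge23|p|=23|q'|$. Applying $Y$ and its transpose to $(1,0)$, we get
\[
|Y_{11}|\ge23\max(1,|Y_{12}|,|Y_{21}|).
\]
Hence no nonempty reduced word in $S$ and the powers of $T$ equals $\pm1$, which proves (i).

Since $\det Y=1$, we also get $|Y_{22}|\le2|Y_{11}|/529$. Therefore
\[
\frac{|\im z(Y)|}{|\re z(Y)|}\le\frac{2/23}{1-2/529}=\frac{46}{527}<\tan6^\circ.
\]
Multiplying $Y$ by $S$ on either side multiplies $z(Y)$ by $\sqrt{-1}$, and the case $l=0$ is clear. This proves (ii).
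\end{proof}

\section{Undecidability of the orbit problem}\label{mainsec}

In this section we prove Theorem \ref{main}. The main step is the following statement, which realizes two-sided multiplication by half-turns inside the numbers game.

\begin{prop}\label{realize}
Let $(A_i,B_i)$, $1\le i\le r$, be pairs of half-turns, where $r\ge2$. Let $H$ be the group generated by the involutions $h_i(X)=A_iXB_i$ of $M_2(\R)$, and assume that no nonzero matrix is fixed by $H$. Put $I=\{1,\ldots,r\}\times\Z/3$, and write $ia$ for $(i,a)$. Then there are a Cartan matrix $C$ on $I$ and an injective linear map $\Phi:M_2(\R)\to\R^I$, with $\Phi(\M)\subset\Z^I$, such that:
\begin{enumerate}
\item[(i)] $\Gamma$ is connected, $C$ has at most three negative eigenvalues, and the image of $\Phi$ is contained in the image of $C$;
\item[(ii)] $f_{i0}f_{i1}f_{i2}\,\Phi(X)=\Phi(h_iX)$ for all $i$ and $X$;
\item[(iii)] for $X,X'\in\Lambda^+$, we have $\Phi(X)\sim\Phi(X')$ if and only if $X'\in HX$.
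\end{enumerate}
\end{prop}

Note that $H$ preserves $\Lambda^+$. We call $\{i0,i1,i2\}$ the \emph{$i$-th triple}, and we call a vector in $\R^I$ \emph{balanced} if it has sum zero on every triple.

\subsection{Construction of the graph}
Write $A_i=P_iSP_i^{-1}$ and $B_i=Q_iSQ_i^{-1}$ with $P_i,Q_i\in\Lambda^+$, and set $z_i(X)=z(P_i^{-1}XQ_i)$. Let $\zeta=3+\omega$. Then $|\zeta|^2=7$, and the argument of $\zeta$ is between $19^\circ$ and $20^\circ$. Define
\begin{equation}\label{Phidef}
\gamma_{ia}=P_i\bigl[\,\overline{\omega^a\zeta}\,\bigr]Q_i^{-1}\in\M,\qquad
\Phi(X)_{ia}=\langle X,\gamma_{ia}\rangle=2\re\bigl(\omega^a\zeta\,z_i(X)\bigr).
\end{equation}
Clearly $\Phi(\M)\subset\Z^I$. Since $\sum_a\gamma_{ia}=0$, every $\Phi(X)$ is balanced.

For any $\lambda\in\C$ we have $\sum_a2\re(\omega^a\zeta\lambda)\,\overline{\omega^a\zeta}=21\lambda$. So \eqref{SXS} gives
\begin{equation}\label{hformula}
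h_iX=X-2P_i[z_i(X)]Q_i^{-1}=X-\frac2{21}\sum_a\Phi(X)_{ia}\,\gamma_{ia}.
\end{equation}
In particular, $\Phi(X)=0$ implies that $X$ is fixed by $H$. Thus $\Phi$ is injective, and the $\gamma_{ia}$ span $M_2(\R)$.

\begin{lemma}\label{integral}
The numbers $e_{ia,jb}=\frac2{21}\bigl(\langle\gamma_{ia},\gamma_{jb}\rangle-\langle\gamma_{i0},\gamma_{j0}\rangle\bigr)$ are integers.
\end{lemma}

\begin{proof}
Since $z$ is multiplicative on $\M$ modulo $7$,
\[
\zeta\,z_i(\gamma_{jb})\equiv\zeta\,z(P_i^{-1}P_j)\,\overline{\omega^b\zeta}\,z(Q_j^{-1}Q_i)\equiv0\pmod{7\Z[\omega]}.
\]
So $\langle\gamma_{ia},\gamma_{jb}\rangle$ is divisible by $7$. Next, $2\re((\omega-1)\lambda)\in3\Z$ for all $\lambda\in\Z[\omega]$. So $\langle\gamma_{ia},\gamma_{jb}\rangle$ modulo $3$ does not depend on $a$, nor, by symmetry, on $b$.
\end{proof}

Let $N$ be a large integer, to be specified below, and define
\begin{equation}\label{Cdef}
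c_{ia,jb}=\begin{cases}2,&\text{if $ia=jb$},\\0,&\text{if $i=j$ and $a\ne b$},\\ e_{ia,jb}-N,&\text{if $i\ne j$}.\end{cases}
\end{equation}
The number $\langle\gamma_{ia},\gamma_{ib}\rangle$ is $14$ for $a=b$ and $-7$ otherwise. Hence in all three cases
\begin{equation}\label{Csplit}
c_{ia,jb}=\tfrac2{21}\langle\gamma_{ia},\gamma_{jb}\rangle+\kappa_{ij},
\end{equation}
where $\kappa_{ii}=\frac23$, and $\kappa_{ij}=-N-\frac2{21}\langle\gamma_{i0},\gamma_{j0}\rangle$ for $i\ne j$.

The vertices of a triple are not adjacent to each other. So firing the vertices $ia$ with $a$ in a subset $J\subseteq\Z/3$, in any order, gives the configuration
\begin{equation}\label{block}
f_{i,J}(v)_{jb}=v_{jb}-\sum_{a\in J}c_{ia,jb}\,v_{ia}.
\end{equation}

\subsection{Firing part of a triple}
We need two lemmas. The first says that, for $X\in\Lambda^+$, all the amplitudes of $\Phi(X)$ have comparable size. Put $\|v\|=\max|v_{ia}|$.

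\begin{lemma}\label{comparable}
There is $\varepsilon\in(0,\frac13]$, independent of $N$, such that $|\Phi(X)_{ia}|\ge\varepsilon\|\Phi(X)\|>0$ for all $X\in\Lambda^+$ and all $ia\in I$.
\end{lemma}

\begin{proof}
Let $Y=P_i^{-1}XQ_i\in\Lambda$. By Lemma \ref{thin}(ii), the argument of $\omega^a\zeta z(Y)$ lies between $13^\circ$ and $26^\circ$ modulo $30^\circ$. It therefore differs from $\pm90^\circ$ by at least $4^\circ$. Since $\det Y=1$, we have $|y(Y)|<|z(Y)|$. In terms of operator norms, this gives
\[
|\Phi(X)_{ia}|\ge2\sqrt7\sin(4^\circ)\,|z(Y)|\ge\sqrt7\sin(4^\circ)\,\|Y\|_{\mathrm{op}}
\ge\frac{\sqrt7\sin(4^\circ)}{\|P_i\|_{\mathrm{op}}\,\|Q_i^{-1}\|_{\mathrm{op}}}\,\|X\|_{\mathrm{op}}.
\]
On the other hand, $\|\Phi(X)\|$ is at most a constant times $\|X\|_{\mathrm{op}}$, and $\Phi$ does not depend on $N$.
\end{proof}

Let $D=\max|e_{ia,jb}|$. From now on we require
\begin{equation}\label{Nlarge}
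N\varepsilon\ge2(1+3D).
\end{equation}
Then $c_{ia,jb}\le-2$ for $i\ne j$, so $C$ is a Cartan matrix and $\Gamma$ is connected. Let $\mathcal C_i$ be the set of configurations $v$ for which there is a real number $\mu\ne0$ with
\[
|v_{ia}|\le|\mu|/2\quad\text{for all $a$},\qquad |v_{jb}-\mu|\le|\mu|/2\quad\text{for all $j\ne i$ and all $b$}.
\]
As $r\ge2$, no element of $\mathcal C_i$ is balanced.

\begin{lemma}\label{escape}
\begin{enumerate}
\item[(i)] If $X\in\Lambda^+$ and $J\subset\Z/3$ has one or two elements, then $f_{i,J}\Phi(X)\in\mathcal C_i$.
\item[(ii)] If $j\ne i$ and $J\subseteq\Z/3$ is nonempty, then $f_{i,J}(\mathcal C_j)\subseteq\mathcal C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the configuration to which $f_{i,J}$ is applied, and put $\sigma=\sum_{a\in J}v_{ia}$. In both cases $|\sigma|\ge\varepsilon\|v\|>0$. In (i), this is because $v$ is balanced, so that $\pm\sigma$ is a single amplitude of $v$ and Lemma \ref{comparable} applies. In (ii), it is because $|\sigma|\ge|\mu|/2\ge\|v\|/3$, where $\mu$ is a number showing that $v\in\mathcal C_j$.

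Now put $v'=f_{i,J}(v)$ and $\mu'=N\sigma$. By \eqref{Cdef}, \eqref{block} and \eqref{Nlarge}, for $k\ne i$ we have
\[
|v'_{kb}-\mu'|=\Bigl|v_{kb}-\sum_{a\in J}e_{ia,kb}\,v_{ia}\Bigr|\le(1+3D)\|v\|\le|\mu'|/2.
\]
Also $|v'_{ia}|=|v_{ia}|\le\|v\|\le|\mu'|/2$. Thus $v'\in\mathcal C_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
We begin with (i). By \eqref{Csplit}, the balanced vectors and the vectors constant on triples are orthogonal for the form $C$. On the former, $C$ is a pullback of $\frac2{21}\langle\,,\rangle$, so it has at most two negative eigenvalues there. On the latter, it is given by the matrix $(9\kappa_{ij})$. As $N\to\infty$, the matrix $(\kappa_{ij}/N)$ tends to the identity minus the all-ones matrix, which is nonsingular with one negative eigenvalue. We take $N$ large enough that $(\kappa_{ij})$ also has just one negative eigenvalue.

For balanced $\beta$, formula \eqref{Csplit} gives $C\beta=\frac2{21}\Phi(\sum\beta_{ia}\gamma_{ia})$. Every matrix has the form $\sum\beta_{ia}\gamma_{ia}$ with $\beta$ balanced, because the $\gamma_{ia}$ span and $\sum_a\gamma_{ia}=0$. This completes (i).

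For (ii), apply \eqref{block} with $J=\Z/3$ and $v=\Phi(X)$. As $v$ is balanced, the term $\kappa_{ij}$ of \eqref{Csplit} contributes nothing. By \eqref{hformula}, what remains is $\langle h_iX,\gamma_{jb}\rangle$.

The ``if'' part of (iii) follows from (ii). Conversely, suppose $w\Phi(X)=\Phi(X')$. Write
\[
w=f_{i_l,J_l}\cdots f_{i_1,J_1}
\]
with $l$ as small as possible. Then every $J_p$ is nonempty and $i_p\ne i_{p+1}$. Suppose that some $J_p$ is a proper subset of $\Z/3$, and take the first such $p$. By (ii), the first $p-1$ factors take $\Phi(X)$ into $\Phi(\Lambda^+)$. By Lemma \ref{escape}(i), the next factor leads into $\mathcal C_{i_p}$. By Lemma \ref{escape}(ii), we then have $w\Phi(X)\in\mathcal C_{i_l}$. This is impossible, since $\Phi(X')$ is balanced. So every $J_p$ equals $\Z/3$. By (ii) and the injectivity of $\Phi$, we get $X'=h_{i_l}\cdots h_{i_1}X$.
\end{proof}

\subsection{Encoding the word problem}\label{wordsec}
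Let $K=\langle x_1,\ldots,x_m\mid\rho_1,\ldots,\rho_n\rangle$, and let $F$ be the free group on the $x_l$. Adding a generator and a relator if necessary, we may assume that $n\geq1$ and $\rho_1\ne1$ in $F$. Let $\mathcal G\subset\Lambda$ be generated by $S_0,\ldots,S_{2m+1}$. Define a homomorphism
\[
\phi:F\to\mathcal G\cap\Lambda^+,\qquad x_l\mapsto S_{2l}S_{2l+1}.
\]
By Lemma \ref{thin}(i), it is injective, even modulo $\pm1$. Put $R_j=\phi(\rho_j)$.

We use the pairs of half-turns $(S_k,S_k)$ and $(R_jS_kR_j^{-1},S_k)$, for $0\le k\le2m+1$ and $1\le j\le n$. So $H$ is generated by
\[
d_k(X)=S_kXS_k=S_k^{-1}XS_k^{-1},\qquad d_{jk}(X)=R_jS_kR_j^{-1}XS_k.
\]
This is a version of Mihailova's construction with involutions as generators. For $g\in F$, set
\[
X_g=\phi(g)\,S_0\,\phi(g)^{-1}S_1\in\Lambda^+.
\]
Let $\mathcal N$ be the normal subgroup of $\mathcal G$ generated by the commutators $R_jS_kR_j^{-1}S_k^{-1}$.

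\begin{lemma}\label{word}
\begin{enumerate}
\item[(i)] No nonzero matrix is fixed by $H$.
\item[(ii)] For $Y\in\mathcal N$, left multiplication by $Y$ belongs to $H$. If $g=g'$ in $K$, then $X_{g'}\in\mathcal NX_g$.
\item[(iii)] If $X_{g'}\in HX_g$, then $g=g'$ in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{SXS}, $X$ is fixed by $d_k$ if and only if $T^{-k}XT^k$ is symmetric with trace zero. For $k=0$, this says that $X=\left(\begin{smallmatrix}p&q\\q&-p\end{smallmatrix}\right)$. For other $k$ it then says that $2p=qk\tau$. Taking $k=1,2$ gives $X=0$.

(ii) The map $d_{jk}d_k$ is left multiplication by $R_jS_kR_j^{-1}S_k^{-1}$. Conjugating left multiplication by $Y$ with $d_k$ gives left multiplication by $S_kYS_k^{-1}$. This proves the first assertion. The $R_j$ are central in $\mathcal G/\mathcal N$. So if $g=g'$ in $K$, then $\phi(g)^{-1}\phi(g')$ is central in $\mathcal G/\mathcal N$, and $X_g\equiv X_{g'}$ modulo $\mathcal N$.

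(iii) Embed $K$ in the group $K'$ of all permutations of the set $K$. Every permutation is a product of two permutations of square $1$, since the map $t\mapsto t+1$ on a finite or infinite cycle is a product of two reflections. By Lemma \ref{thin}(i), there is therefore a homomorphism
\[
\pi:\mathcal G\to K'*\langle\sigma_0\mid\sigma_0^2\rangle*\langle\sigma_1\mid\sigma_1^2\rangle
\]
with $\pi(S_0)=\sigma_0$ and $\pi(S_1)=\sigma_1$, such that $\pi\phi(g)$ is the image $\bar g$ of $g$ in $K\subset K'$. Since $\pi(R_j)=1$, each generator of $H$ changes $\pi(X)$ by a conjugation. Hence $\bar g\sigma_0\bar g^{-1}\sigma_1$ is conjugate to $\bar g'\sigma_0\bar g'^{-1}\sigma_1$.

After deleting letters equal to $1$, these words are cyclically reduced, and each contains $\sigma_1$ exactly once. Conjugate cyclically reduced words of length at least two in a free product are cyclic permutations of each other \cite[\S IV.1]{LS}. So $\bar g=\bar g'$.
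\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{realize} to these pairs, and put $v^g=\Phi(X_g)$. This is computed from $g$ by arithmetic in $\Z[\omega]$. The theorem follows from Proposition \ref{realize}(iii) and Lemma \ref{word}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{universal}]
We use Higman's embedding theorem in the following form \cite[\S\S IV.3, IV.7]{LS}. A group with generators $y_0,y_1,\ldots$ and a recursively enumerable set of relations embeds in a finitely presented group, so that the image of $y_p$ is a word computable from $p$.

Apply this to $\langle y_p\mid y_p=y_q\text{ for }p\mathrel{E_*}q\rangle$, where $E_*$ is the effective disjoint union of all recursively enumerable equivalence relations. This group is free on the classes of $E_*$, so Theorem \ref{main} gives (iii).

Now choose disjoint recursively enumerable sets $A,B\subset\N$ such that no recursive set contains $A$ and avoids $B$. Apply (iii) to the relation whose classes are $A$, $B$ and singletons. We obtain two distinct orbits that are not separated by any recursive set. This proves (iv) and (i). Part (ii) follows, since a computable bound would reduce membership in $Wu$ to a finite search.
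\end{proof}

\begin{rem}
The graph has $6(m+1)(n+1)$ vertices. Borisov's group with unsolvable word problem \cite{Bor} has $5$ generators and $12$ relators, so there is a nonrecursive orbit on a graph with $468$ vertices. The group $W$ is a free product of copies of $(\Z/2)^3$, and in particular it is virtually free.
\end{rem}

\section{The root lattice and graphs without multiple edges}\label{liftsec}

In this section we fix a finitely presented group $K$ with unsolvable word problem, and keep the notation of \S\ref{wordsec}. Write $u=v^1$ for the configuration attached to the identity of $F$.

Theorems \ref{rootthm} and \ref{simplethm} concern spaces that map to configuration space with a nonzero kernel. A lift of $v^g$ can fail to be equivalent to a lift of $u$ even when $g=1$ in $K$. The next lemma shows that it is enough to try finitely many lifts.

\begin{lemma}\label{lift}
Let $G$ be a group generated by elements $t_i$, $i\in I$, acting on a finite-dimensional $\Q$-vector space $V$ and preserving a lattice $L$ of full rank. Let $p:V\to\Q^I$ be a linear map such that $p\,t_i=f_i\,p$ for all $i$. Assume that the image of $p$ contains $\Phi(\M)$, and that $G$ fixes $U=\ker p$ pointwise.

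Then there are $\hat u\in p^{-1}(u)$ and an algorithm which, given $g\in F$, produces a finite set $Z_g\subset p^{-1}(v^g)$ that meets $G\hat u$ whenever $g=1$ in $K$.
\end{lemma}

\begin{proof}
Let $G_1\subset G$ be generated by the products $t_{i0}t_{i1}t_{i2}$ over the triples. Through $p$, this group acts on the image of $\Phi$ as $H$ does. Let $E\subset\Q^I$ be the $\Q$-span of $G_1u$, let $\hat E=p^{-1}(E)$, and let $G_0\subset G_1$ be the normal subgroup that acts trivially on $E$.

For $k\in G_0$, the restriction of $k-1$ to $\hat E$ has the form $\psi_kp$, where $\psi_k:E\to U$ is linear. We have
\[
\psi_{kk'}=\psi_k+\psi_{k'},\qquad\psi_k(hx)=\psi_{h^{-1}kh}(x)\quad\text{for }h\in G_1,\ x\in E.
\]
So $\Sigma=\{\psi_k(u):k\in G_0\}$ is a subgroup of $U$, and its $\Q$-span $U_0$ contains the image of every $\psi_k$. Thus $G_0$ acts trivially on $\hat E/U_0$.

Next, consider
\[
Y_0=R_1SR_1^{-1}S^{-1}=R_1R_1^{\mathsf T}\in\mathcal N.
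\]
This matrix is positive definite with determinant $1$, and $Y_0\ne1$ by Lemma \ref{thin}(i). So $1$ is not an eigenvalue of $Y_0$. The map $d_kd_{k'}$ is conjugation by $S_kS_{k'}$, so conjugation by $Y_0$ belongs to $H$. By Lemma \ref{word}(ii), so does right multiplication by $Y_0^{-1}$. Let $t\in G_1$ induce this right multiplication. Then $t-1$ is invertible on $E$ and zero on $U$. Hence $\hat E=U\oplus E'$, where $E'=(t-1)\hat E$. Let $\hat u$ be the lift of $u$ to $E'$.

The algorithm is as follows. If $v^g\notin E$, put $Z_g=\varnothing$. Otherwise, let $\hat v$ be the lift of $v^g$ to $E'$, and find an integer $d\geq1$ with $\hat u,\hat v\in d^{-1}L$. The group $\Sigma$ lies in the lattice $U_0\cap d^{-1}L$ and spans $U_0$, so it has finite index in this lattice. Let $Z_g$ consist of the vectors $\hat v+x$, where $x$ runs through a set of coset representatives. This requires only linear algebra, given bases of $E'$ and $\Sigma$, which are finite data independent of $g$.

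Suppose that $g=1$ in $K$. By Lemma \ref{word}(ii), there is $h\in G_1$ that induces a left multiplication and has $hu=v^g$. Left and right multiplications commute, so $h$ and $t$ commute modulo $G_0$, and hence commute on $\hat E/U_0$. It follows that $h$ preserves $E'+U_0$. Therefore $h\hat u-\hat v$ lies in $U\cap(E'+U_0)=U_0$, and it also lies in $d^{-1}L$. Finally, $hk\hat u=h\hat u+\psi_k(u)$ for $k\in G_0$. So $G\hat u$ contains the whole coset $h\hat u+\Sigma$, and this coset meets $Z_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rootthm}]
Apply Lemma \ref{lift} to $G=W$, $V=Q\otimes\Q$ and $p=C$. The hypothesis on the image holds by Proposition \ref{realize}(i). If $Z_g$ meets $W\hat u$, then $v^g\sim u$, so $g=1$ in $K$. Thus $g=1$ in $K$ if and only if $Z_g$ meets $W\hat u$, and $W\hat u$ is not recursive. Clearing the denominators of $\hat u$ gives (i).

Two elements of $Q$ are conjugate in $W\ltimes Q$ if and only if they are in the same $W$-orbit. This gives (iii).

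For (ii), note that the coroot lattice in the Cartan subalgebra $\mathfrak h$ is isomorphic to $Q$ as a $W$-module, since $C$ is symmetric. So it suffices to recall why two elements $h,h'\in\mathfrak h$ are conjugate under the Kac--Moody group only if they are conjugate under $W$, the converse being clear. By the Bruhat decomposition \cite{PK}, a conjugating element has the form $b_1^{-1}\dot wb_2$. Here $b_1,b_2$ lie in the Borel subgroup, and $\dot w$ represents $w\in W$. Then $\dot w(b_2h)=b_1h'$. Elements of the Borel subgroup change $h$ and $h'$ only by sums of root vectors, and $\dot w$ permutes the root spaces. Comparing components in $\mathfrak h$ gives $wh=h'$.
\end{proof}

We now remove the multiple edges. Let $M=\max_{i,j\in I}|c_{ij}|$. Define a graph $\widetilde\Gamma$ on the vertex set $I\times\{1,\ldots,M\}$ as follows. Join $(i,q)$ to $(i,q+1)$ for $q<M$, and for $i\ne j$ join $(i,q)$ to $(j,q)$ when $q\le-c_{ij}$. This graph is connected and has no multiple edges. Let $\widetilde W$ be its Weyl group.

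The sum $\beta_i=\sum_q\alpha_{(i,q)}$ over a path is a positive root, and $(\beta_i,\beta_j)=c_{ij}$. Let $t_i$ be the reflection in $\beta_i$, and let $G\subset\widetilde W$ be generated by the $t_i$. Let $V$ be the space of rational configurations on $\widetilde\Gamma$, and put $p(x)_i=x\cdot\beta_i$. Then $p$ is surjective, $p\,t_i=f_i\,p$, and $G$ fixes $U=\ker p$ pointwise. So Lemma \ref{lift} applies.

\begin{lemma}\label{fixU}
If $w\in\widetilde W$ fixes $U$ pointwise, then $p(w\hat u)\in W\sigma u$ for some automorphism $\sigma$ of $\Gamma$.
\end{lemma}

\begin{proof}
Let $w_0$ have minimal length in $GwG$. It fixes $U$, so it preserves the annihilator of $U$, which is the span of the $\beta_i$. By (W2) and minimality, all the roots $w_0\beta_i$ and $w_0^{-1}\beta_i$ are positive. The $\beta_j$ have disjoint supports and coefficients equal to $1$, so these roots are nonnegative integer combinations of the $\beta_j$. A nonnegative integer matrix with a nonnegative integer inverse is a permutation matrix. Hence $w_0$ permutes the $\beta_i$. It preserves the form, so $p\,w_0=\sigma p$ for an automorphism $\sigma$ of $\Gamma$. Since $\sigma$ normalizes $W$, the lemma follows.
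\end{proof}

\begin{proof}[Proof of Theorem \ref{simplethm}]
Let $\xi_1,\ldots,\xi_s$ be a basis of $U$, and put $\theta=2^{1/(s+1)}$ and $\xi=\sum_{l=1}^s\theta^l\xi_l$. The numbers $1,\theta,\ldots,\theta^s$ are linearly independent over $\Q$. So for $x\in V$ and $w\in\widetilde W$, we have $w(\hat u+\xi)=x+\xi$ if and only if $w\hat u=x$ and $w$ fixes $U$ pointwise.

Suppose that the orbit of $\hat u+\xi$ is recursive. Then so is
\[
\mathcal S=\{g\in F: Z_g+\xi\text{ meets }\widetilde W(\hat u+\xi)\}.
\]
By Lemma \ref{lift}, $\mathcal S$ contains every $g$ that is trivial in $K$. By Lemma \ref{fixU}, the configurations $v^g$ with $g\in\mathcal S$ lie in finitely many $W$-orbits. So by Theorem \ref{main}, the elements of $\mathcal S$ represent only finitely many elements $1,g_1,\ldots,g_c$ of $K$.

This solves the word problem for $K$. If $g\notin\mathcal S$, then $g\ne1$. If $g\in\mathcal S$, enumerate consequences of the relators until $g$ is found to equal one of $1,g_1,\ldots,g_c$. This contradiction shows that the orbit is not recursive. Clearing denominators puts the amplitudes in $\Z[\theta]$.
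\end{proof}

\section{The Lorentzian case}\label{lorsec}

In this section $C$ is nonsingular with exactly one negative eigenvalue. All but one of the components of $\Gamma$ then have finite Weyl groups, so we may assume that $\Gamma$ is connected. We use $C$ to identify configurations with elements of $Q\otimes\R$, so that the amplitudes of $u$ are the numbers $(u,\alpha_i)$. Integer configurations form the dual lattice $Q^*$.

By the Perron--Frobenius theorem, there is $k\in Q$ with positive coordinates and $(k,\alpha_i)<0$ for all $i$. Let $\LL$ be the component of $\{x:(x,x)<0\}$ that contains $k$. It is a convex cone preserved by $W$. Following \cite[Ch.~5]{Kac}, put
\[
\mathcal D=\{x:(x,\alpha_i)\le0\text{ for all }i\},\qquad\K=\{x\in\mathcal D:x\ge0\}\subset\overline{\LL}.
\]
The translates of $\mathcal D$ form a locally finite cover of $\LL$. Indeed, $k$ has trivial stabilizer, and $Wk$ consists of lattice points of one norm in $\LL$. So for $x$ in a compact subset of $\LL$, only finitely many $w$ can satisfy $(wx,k)\ge(x,k)$. An element of $Wx$ that maximizes the pairing with $k$ lies in $\mathcal D$, and by (W1) it is the only element of $Wx$ there.

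By (W3), the set $W(\K\cap\LL)$ consists of those $x\in\LL$ with $wx\ge0$ for all $w$. In particular it is convex.

Call $u\in Q^*$ \emph{reduced} if it is orthogonal to some vector of $\K\cap\LL$.

\begin{lemma}\label{reduced}
It is decidable whether $u$ is reduced. The reduced elements of an orbit form a finite set, and any two of them are joined by a sequence of firings passing only through reduced elements.
\end{lemma}

\begin{proof}
Let $k_1,\ldots,k_s\in Q$ be nonzero vectors generating the cone $\K$. We have $(k_p,k_q)\le0$, with strict inequality unless $k_p$ and $k_q$ are proportional. So whether a nonnegative combination of the $k_p$ lies in $\LL$ depends only on which coefficients are nonzero. It follows that $u$ is reduced if and only if one of the following holds:
\begin{enumerate}
\item[(a)] the sum of those $k_p$ that are orthogonal to $u$ lies in $\LL$;
\item[(b)] for some $p,q$, the integers $a=(u,k_p)$ and $b=-(u,k_q)$ are both positive.
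\end{enumerate}
This proves the first assertion.

In case (b), $u$ is orthogonal to $bk_p+ak_q\in\LL$, so $(u,u)>0$. Put $c=-(k_p,k_q)>0$. The Gram determinant of $u,k_p,k_q$ is nonpositive, and it equals
\[
(u,u)\bigl((k_p,k_p)(k_q,k_q)-c^2\bigr)+2abc-a^2(k_q,k_q)-b^2(k_p,k_p).
\]
Hence $2ab\le c\,(u,u)$. So in both cases, a reduced element of a given orbit is orthogonal to one of finitely many vectors of $\LL$. The orthogonal complement of such a vector is positive definite, so it contains only finitely many elements of $Q^*$ of a given norm. This proves finiteness.

Finally, let $u$ and $wu$ be orthogonal to $x$ and $x'$ in $\K\cap\LL$, respectively. The segment from $x$ to $w^{-1}x'$ lies in $u^\perp\cap W(\K\cap\LL)$. It meets finitely many chambers $y\mathcal D$, which cover it, and $y^{-1}u$ is reduced for each of them. Suppose that $y\mathcal D$ and $y'\mathcal D$ contain a common point $x''$ of the segment. By (W1), $y'^{-1}y$ is a product of simple reflections fixing $y^{-1}x''\in\K\cap\LL$. These reflections lead from $y^{-1}u$ to $y'^{-1}u$ through vectors orthogonal to $y^{-1}x''$, which are reduced. As the segment is connected, this joins $u$ to $wu$.
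\end{proof}

\begin{proof}[Proof of Theorem \ref{lorthm}]
A legal move decreases the integer $(u,k)$, and $(u,k)\ge0$ at a terminal configuration. So we can decide whether $u$ lies in the Tits cone: play until either the game terminates or the pairing with $k$ becomes negative. Apply this to $\pm u$ and $\pm v$. If one of them lies in the Tits cone, then Theorem \ref{known}(i) decides whether $u\sim v$.

Otherwise, $(u,\cdot\,)$ takes both signs on $Wk$. By convexity it vanishes somewhere on $W(\K\cap\LL)$, so $Wu$ contains a reduced element. We find one by enumerating $Wu$. By Lemma \ref{reduced}, we can then list all the reduced elements of $Wu$. Do the same for $v$. Then $u\sim v$ if and only if the two lists coincide.
\end{proof}

\begin{rem}
Our results leave open the orbit problem for Cartan matrices with exactly two negative eigenvalues, and for singular Cartan matrices with one. We also do not know whether Theorem \ref{simplethm} holds with integer amplitudes.
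\end{rem}

\end{document}
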